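\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{booktabs}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\done}{\mbox{ }\hfill$\blacksquare$\par\medskip}
\newenvironment{proof}{\noindent\emph{Proof.} }{\done}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
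\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Single-Peaked Rationalization with an Unknown Peak: An Exact Afriat Theorem and the Cost of the Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper characterizes the choices from corner-anchored linear budgets that can be rationalized by a concave single-peaked utility. The peak-oriented Afriat theorem of \citet{seror} gives a necessary condition. We show that it is not sufficient, and replace it with a truncated form of GARP that is necessary and sufficient. The same axiom characterizes single-peaked preferences that are only locally nonsatiated away from the peak, so concavity and continuity add no restriction. We then determine the cost of not knowing the peak. With $R$ rounds and a fixed number $S\ge2$ of questions, the identified set of peaks has $\Theta(R^{2S})$ connected components in the worst case. The test can be run in time $R^{3+\varepsilon}$ for two questions and $R^{2S+\varepsilon}$ for $S\ge3$, and each of these exponents is optimal under the Strong Exponential Time Hypothesis. When $S$ varies the test is NP-complete, even on data that pass the peak-oriented test.
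\end{abstract}

\section{Introduction}

Single-peakedness is the usual way to model an agent who wants neither too much nor too little \citep{black}. With several issues, it says that bringing any coordinate of an outcome closer to the agent's ideal point never hurts her \citep{bgs}. The Priced Survey Methodology of \citet{seror} is designed to test this hypothesis and to locate the ideal point. A respondent answers the same $S$ questions in $R$ rounds, each time under a linear constraint anchored at some corner of the answer space.

\citet[Theorem~2]{seror} characterizes \emph{peak-oriented} rationalization, which asks for a concave utility that slopes toward the peak at the observed answers. \citet{hehu} show that this property can be checked in polynomial time. Single-peakedness is stronger, because it restricts the utility everywhere. These results can therefore reject the single-peaked model, but they do not tell us when it fits the data, or which points can be the peak.

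Our main result is an Afriat theorem for single-peakedness itself. When an answer is compared with another round's budget, it should receive no credit for going past the peak in any coordinate. Applying the generalized axiom of revealed preference (GARP) with this correction gives an axiom that we call \emph{truncated GARP}. Theorem~\ref{thm:main} shows that the axiom is necessary for rationalization by any single-peaked preference that is locally nonsatiated away from its peak, and sufficient for rationalization by a continuous concave single-peaked utility. The theorem holds peak by peak, so it delivers the sharp identified set. It also dispenses with the assumptions of positive prices and nondegenerate budgets.

The correction matters. \citet{seror} suggests that peak orientation exhausts what finite data can reveal about single-peakedness. We give eight integer answers to two questions on a $0$--$10$ scale that pass the peak-oriented test on a whole square of peaks and have no single-peaked rationalization. Such examples exist as soon as the design uses two corners that are not opposite each other, and only then (Proposition~\ref{prop:corners}).

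We then study the search for the peak. Theorem~\ref{thm:size} shows that the largest possible number of components of the identified set is of order $R^{2S}$. Theorem~\ref{thm:time} gives algorithms whose exponent in $R$ is $3$ for two questions and $2S$ for three or more. Lowering any one of these exponents would refute the Strong Exponential Time Hypothesis. If $S$ is part of the input the problem is NP-complete, so the polynomial-time result of \citet{hehu} has no counterpart for single-peakedness unless $\mathrm{P}=\mathrm{NP}$.

The paper relates to three literatures. The first extends the theorem of \citet{afriat} and \citet{varian} to other choice environments. Enlarging a budget by everything it dominates is an idea developed by \citet{noq}. Our utility function follows the construction of \citet{fm} for general budgets, and it is concave for the reason found by \citet{matzkin}: the enlarged budgets have convex complements (see also \citealp{qt}). In those papers the dominance order is given, whereas here it moves with the unknown peak. The second literature recovers ideal points nonparametrically. Besides \citet{seror}, it includes \citet{kalandrakis}, who treats binary votes and concave utilities without a coordinatewise restriction. The third studies the complexity of revealed-preference tests, such as the test for separability \citep{echenique,cherchye}. The closest work there is \citet{hehu}, whose hardness result concerns a goodness-of-fit index. Ours concerns the test itself.

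Section~\ref{sec:theory} states the characterization and compares it with the peak-oriented one. Section~\ref{sec:search} treats the search for the peak, and Section~\ref{sec:conclusion} concludes. Proofs are in Appendix~A and algorithms in Appendix~B.

\section{Design and Theory}\label{sec:theory}

\subsection{Notations and Setup}

The questions are $\cS=\{1,\dots,S\}$, the rounds are $\cR=\{1,\dots,R\}$, and the answer space is $X=\prod_s[0,M_s]$ with $M_s>0$. In round $r$ the respondent picks $\bq^r\in X$ from the budget
\[
\cB^r=\{\bx\in X:\ba^r\cdot\bx=\ba^r\cdot\bq^r\}.
\]
Here $\ba^r\in\mathbb{R}^S$ is the signed price vector and $p^r_s=|a^r_s|$ is the price of question $s$. The budget is \emph{anchored} at the corner whose $s$-th coordinate is $0$ when $a^r_s>0$ and $M_s$ when $a^r_s<0$. Replacing $\ba^r$ by $-\ba^r$ moves the anchor to the opposite corner and leaves the budget unchanged.

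The dataset is $D=\{\bq^r,\cB^r\}_{r\in\cR}$. We call it \emph{regular} if all prices are positive and every budget meets the interior of $X$. These are the standing assumptions of \citet{seror} and \citet{hehu}.

\subsection{Single-Peaked Preferences}

We say that $\bz$ is \emph{between} $\bx$ and $\by$ if $\min\{x_s,y_s\}\le z_s\le\max\{x_s,y_s\}$ for all $s$. A preference $\succsim$ is a complete and transitive relation on $X$. It \emph{rationalizes} $D$ if $\bq^r\succsim\bx$ for all $r$ and all $\bx\in\cB^r$.

\begin{definition}[Single-peaked]
A preference is \emph{single-peaked at} $\by$ if $\by\succ\bx$ for all $\bx\ne\by$, and $\bz\succsim\bx$ whenever $\bz$ is between $\bx$ and $\by$. It is \emph{locally nonsatiated off the peak} if every neighborhood in $X$ of every $\bx\neq\by$ contains a point $\bx'\succ\bx$.
\end{definition}

We use the same words for a utility function that represents the preference. As in \citet{seror}, a \emph{single-peaked rationalization} is a continuous concave single-peaked utility that rationalizes $D$. The \emph{peak set} $\cY(D)$ is the set of peaks of all such utilities.

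\subsection{Main Result}

Fix a candidate peak $\by\in X$ and let $\cR(\by)=\{r:\bq^r\ne\by\}$. We call $\by$ \emph{admissible} if, for every $r\in\cR(\by)$, the numbers $a^r_s(y_s-q^r_s)$, $s\in\cS$, are not all zero and no two of them have opposite signs. With positive prices this is the double-cone condition of \citet{seror}. For admissible $\by$ and $r\in\cR(\by)$, let $\bb^r\in\{\ba^r,-\ba^r\}$ be the vector with $b^r_s(y_s-q^r_s)\ge0$ for all $s$. Writing $[t]^+=\max\{t,0\}$, define the \emph{shortfall} of $\bx$ at the prices of round $r$ by
\begin{equation}\label{eq:shortfall}
c^r(\bx)=\sum_{s}\bigl[b^r_s(y_s-x_s)\bigr]^+ .
\end{equation}
In particular $c^r(\bq^r)=\bb^r\cdot(\by-\bq^r)>0$. Following \citet{seror} we add the peak as a virtual observation $\bq^0=\by$, and we give it the shortfall $c^0(\bx)=\sum_s|x_s-y_s|$. For $r,l\in\cR(\by)\cup\{0\}$ put
\[
w^{rl}(\by)=c^r(\bq^r)-c^r(\bq^l).
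\]

\begin{definition}[Truncated GARP]
Let $\by$ be admissible. For $r,l\in\cR(\by)$, draw an \emph{arc} $r\to l$ if $w^{rl}(\by)\le0$, and call it \emph{strict} if $w^{rl}(\by)<0$. A \emph{violation} is a closed walk that contains a strict arc. The dataset satisfies \emph{truncated GARP at} $\by$ if $\by$ is admissible and there is no violation.
\end{definition}

\begin{theorem}[Single-peaked Afriat theorem]\label{thm:main}
For every dataset $D$, regular or not, and every $\by\in X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is rationalized by a preference that is single-peaked at $\by$ and locally nonsatiated off the peak.
\item[(ii)] $D$ satisfies truncated GARP at $\by$.
\item[(iii)] The point $\by$ is admissible, and there are numbers $U^r$ and $\lambda^r>0$ with
\begin{equation}\label{eq:afriat}
U^l\le U^r+\lambda^r w^{rl}(\by)\qquad\text{for all }r,l\in\cR(\by)\cup\{0\}.
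\end{equation}
\item[(iv)] $D$ has a single-peaked rationalization with peak $\by$, that is, $\by\in\cY(D)$.
\end{enumerate}
Given a solution of \eqref{eq:afriat}, the utility in (iv) can be taken to be
\begin{equation}\label{eq:utility}
u(\bx)=\min_{r\in\cR(\by)\cup\{0\}}\Bigl\{U^r+\lambda^r\bigl(c^r(\bq^r)-c^r(\bx)\bigr)\Bigr\}.
\end{equation}
\end{theorem}

As in Afriat's theorem, nonsatiation cannot be dropped from (i). A preference that is indifferent among all points other than $\by$ is single-peaked, and it rationalizes any data whose budgets avoid $\by$.

\subsection{Behavioral and Geometric Content of Theorem~\ref{thm:main}}

From now on all datasets are regular. Let $\cP(D)$ be the set of peaks of peak-oriented rationalizations. We need only the following description of it. Draw an \emph{oriented arc} from $r$ to $l$ if $\bb^r\cdot(\bq^l-\bq^r)\le0$, strict if the inequality is strict. Then $\by\in\cP(D)$ if and only if $\by$ is admissible and the oriented arcs on $\cR(\by)$ contain no violation (\citealp[Proposition~2 and Lemma~2]{seror}; see \citealp[Section~2]{hehu}, for answers at the peak).

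\paragraph{Overshooting.}
Since $[t]^+=t+[-t]^+$,
\begin{equation}\label{eq:overshoot}
w^{rl}(\by)=\bb^r\cdot(\bq^l-\bq^r)-\sum_s\bigl[b^r_s(q^l_s-y_s)\bigr]^+ .
\end{equation}
The last sum is the value of the amount by which $\bq^l$ overshoots the peak, seen from $\bq^r$. Every (strict) oriented arc is thus a (strict) arc, and $\cY(D)\subseteq\cP(D)$.

Call $\tau^r=-\sign\bb^r\in\{-1,+1\}^S$ the \emph{type} of round $r$. It satisfies $\tau^r_s(q^r_s-y_s)\ge0$, so it names an orthant around $\by$ that contains $\bq^r$. In these terms
\begin{equation}\label{eq:affine}
w^{rl}(\by)=\sum_{s:\,\tau^r_s=\tau^l_s}p^r_s\tau^r_s\,(q^r_s-q^l_s)+\sum_{s:\,\tau^r_s\ne\tau^l_s}p^r_s\tau^r_s\,(q^r_s-y_s).
\end{equation}
The oriented arcs depend on $\by$ only through the types. By \eqref{eq:affine}, our arcs also depend on its exact position.

\paragraph{Peak orientation is not sufficient.}
Let $K\subseteq X$ be a box with nonempty interior. For a sign vector $\tau$, let $\kappa(\tau)$ be the vertex of $K$ that maximizes $\tau\cdot\bx$. Split the questions into two nonempty sets $\cS_1$ and $\cS_2$. A \emph{frame} of $K$ consists of four rounds, one for each $\tau$ that is constant on $\cS_1$ and on $\cS_2$, with answer $\kappa(\tau)$ and $\sign\ba=\tau$.

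\begin{lemma}[Frame]\label{lem:frame}
A point $\by$ is admissible for a frame of $K$ if and only if $\by\in K$. In that case no strict arc joins two rounds of the frame.
\end{lemma}

\begin{example}\label{ex:gap}
\normalfont
Let $X=[0,10]^2$. Take a frame of $K=[4,6]^2$ with equal prices, and four more rounds:
\[
\begin{array}{ccccc}
\toprule
r&1&2&3&4\\
\midrule
\bq^r&(10,7)&(3,10)&(0,3)&(7,0)\\
\ba^r&(1,2)&(-2,1)&(-1,-2)&(2,-1)\\
\bottomrule
\end{array}
\]
All the price ratios occur in the experiment of \citet{seror}. The admissible set is $K$, and there $\bb^r=-\ba^r$. We have $\ba^1\cdot\bq^1=24$, while $\ba^1\cdot\bq\le23$ for the seven other answers. So no oriented arc leads from round $1$ to another round. By rotational symmetry the same holds for rounds $2$, $3$ and $4$. With Lemma~\ref{lem:frame}, this gives $\cP(D)=K$. On the other hand, \eqref{eq:affine} gives
\[
w^{12}=4-y_1,\qquad w^{23}=4-y_2,\qquad w^{34}=y_1-6,\qquad w^{41}=y_2-6 .
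\]
These numbers are nonpositive on $K$ and sum to $-4$. Hence $\cY(D)=\emptyset$.
\end{example}

\begin{proposition}[When the two tests agree]\label{prop:corners}
Let $S\ge2$ and let $\Gamma$ be a set of corners of $X$. If $\Gamma$ is contained in a pair of opposite corners, then $\cY(D)=\cP(D)$ for every dataset with anchors in $\Gamma$. Otherwise there is a dataset of eight rounds with anchors in $\Gamma$ for which $\cP(D)$ has nonempty interior and $\cY(D)$ is empty.
\end{proposition}

With two questions, the pattern in Example~\ref{ex:gap} is the only one that the peak-oriented test can miss.

\begin{lemma}[Two questions]\label{lem:plane}
Let $S=2$ and let $\by$ be admissible. A shortest violation at $\by$ either stays in one type, or changes type exactly four times and goes once around the four quadrants at $\by$.
\end{lemma}

\section{Searching for the Peak}\label{sec:search}

\subsection{The Nonparametric Peak Set}

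Apart from the observed answers, $\cP(D)$ is a union of at most $2(S+1)R$ boxes \citep[Lemma~1]{hehu}. The sharp set $\cY(D)$ can be far more intricate.

\begin{theorem}[Size of the peak set]\label{thm:size}
Fix $S\ge2$. The set $\cY(D)$ is a union of $O(R^{2S})$ relatively open convex polyhedra. The largest number of connected components of $\cY(D)$, over datasets with $R$ rounds, is $\Theta(R^{2S})$.
\end{theorem}

\subsection{The Cost of the Test}

The \emph{single-peaked test} is the problem of deciding whether $\cY(D)\neq\emptyset$. Its input is a dataset with rational entries of at most $L$ bits each. The Strong Exponential Time Hypothesis (SETH) states that for every $\delta>0$ there is a $k$ such that $k$-SAT on $n$ variables cannot be decided in time $O(2^{(1-\delta)n})$ \citep{ip}. Put
\[
e(2)=3,\qquad e(S)=2S\quad\text{for }S\ge3 .
\]

\begin{theorem}[Complexity of the single-peaked test]\label{thm:time}
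\mbox{}
\begin{enumerate}
\item[(a)] For every fixed $S\ge2$ and $\varepsilon>0$, the test can be decided in time $O(R^{e(S)+\varepsilon}L^{O(1)})$.
\item[(b)] Suppose that, for some fixed $S\ge2$ and $\varepsilon\in(0,1)$, it can be decided in time $O(R^{e(S)-\varepsilon}L^{O(1)})$. Then satisfiability of CNF formulas with $n$ variables and $m$ clauses can be decided in time $2^{(1-\varepsilon/e(S))n}(n+m)^{O(1)}$, and SETH is false.
\item[(c)] When $S$ is part of the input, the test is strongly NP-complete. This holds even for datasets with $\cP(D)\ne\emptyset$ and all prices in $\{1,7,16,24,28\}$.
\end{enumerate}
\end{theorem}

With one question the budgets are single points and there is nothing to test. The exponent $2S$ arises because each of the $R^2$ pairs of rounds contributes a hyperplane in the space of peaks. With three or more questions, a chain of revealed preferences can cross each coordinate hyperplane through the peak four times, and this lets the data control the resulting cells finely enough to encode a formula. With two questions, Lemma~\ref{lem:plane} allows only two useful crossings of each axis. This is why the test can then be run faster than the components of the peak set can be listed.

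\section{Conclusion}\label{sec:conclusion}

Truncated GARP describes everything that choices from linear budgets reveal about single-peaked preferences that are locally nonsatiated off the peak. At a given peak it is as easy to check as GARP. When the peak is unknown, the test takes essentially cubic time for the two-question design of \citet{seror}, and its cost grows exponentially with the number of questions under SETH.

Theorems~\ref{thm:main} and~\ref{thm:size} and the algorithms are unconditional. Only the optimality of the running times rests on a complexity hypothesis. We have not studied goodness-of-fit indices for the new axiom, and we have not examined how often the two tests disagree on actual survey data.

\appendix
\section*{Appendix A: Proofs}
\setcounter{section}{1}
\setcounter{subsection}{0}

\subsection{Proof of Theorem~\ref{thm:main}}

We use the matrix form of Afriat's theorem \citep{fst,fm}. Let $(w^{rl})$ be a real square matrix with zero diagonal. There are numbers $U^r$ and $\lambda^r>0$ with $U^l\le U^r+\lambda^rw^{rl}$ for all $r,l$ if and only if no cycle of indices has all its entries nonpositive and one of them negative.

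\medskip\noindent\textbf{(i)$\Rightarrow$(ii).}
Suppose that admissibility fails in round $r\in\cR(\by)$. The numbers $a^r_s(y_s-q^r_s)$ are then all zero or take both signs. In either case there are $\theta_s\in(0,1)$ with $\sum_s\theta_sa^r_s(y_s-q^r_s)=0$. The point $\bz$ with $z_s=q^r_s+\theta_s(y_s-q^r_s)$ lies in $\cB^r$. In each coordinate, either $z_s=y_s$ or $z_s$ is strictly between $q^r_s$ and $y_s$. So $\bz$ is between $\bx'$ and $\by$ for every $\bx'$ close enough to $\bq^r$. Choosing such an $\bx'$ with $\bx'\succ\bq^r$ gives $\bz\succ\bq^r$, a contradiction. Thus $\by$ is admissible.

Next let $r\in\cR(\by)$ and let $\bx\in X$ satisfy $c^r(\bx)\ge c^r(\bq^r)$. Put $\theta=c^r(\bq^r)/c^r(\bx)\in(0,1]$, and define
\[
z_s=\begin{cases}y_s+\theta(x_s-y_s)&\text{if }b^r_s(y_s-x_s)>0,\\ y_s&\text{otherwise.}\end{cases}
\]
Then $\bz$ is between $\bx$ and $\by$, and $\bb^r\cdot(\by-\bz)=\theta c^r(\bx)=\bb^r\cdot(\by-\bq^r)$. Hence $\bz\in\cB^r$ and $\bq^r\succsim\bz\succsim\bx$.

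If $c^r(\bx)>c^r(\bq^r)$, then $\bx\ne\by$. By nonsatiation and the continuity of $c^r$, there is $\bx'\succ\bx$ with $c^r(\bx')>c^r(\bq^r)$, and so $\bq^r\succsim\bx'\succ\bx$. Therefore an arc $r\to l$ implies $\bq^r\succsim\bq^l$, and a strict arc implies $\bq^r\succ\bq^l$. Transitivity rules out a violation.

\medskip\noindent\textbf{(ii)$\Rightarrow$(iii).}
For $r\in\cR(\by)$ we have $w^{r0}(\by)=c^r(\bq^r)>0$. So no cycle with nonpositive entries contains both $0$ and another index, and the matrix theorem applies.

\medskip\noindent\textbf{(iii)$\Rightarrow$(iv).}
Each $c^r$, including $c^0$, is continuous and convex, and $c^r(\bz)\le c^r(\bx)$ whenever $\bz$ is between $\bx$ and $\by$. Hence the function $u$ in \eqref{eq:utility} is continuous and concave, and $u(\bz)\ge u(\bx)$ for such $\bz$. By \eqref{eq:afriat}, $u(\bq^l)=U^l$ for all $l\in\cR(\by)\cup\{0\}$. The term $r=0$ gives $u(\bx)\le u(\by)-\lambda^0c^0(\bx)$, so $\by$ is the unique maximizer. This also rationalizes the rounds with $\bq^r=\by$. If $r\in\cR(\by)$ and $\bx\in\cB^r$, then $c^r(\bx)\ge\bb^r\cdot(\by-\bx)=c^r(\bq^r)$, and so $u(\bx)\le U^r=u(\bq^r)$.

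\medskip\noindent\textbf{(iv)$\Rightarrow$(i).}
For $\bx\ne\by$ and $t\in(0,1)$, concavity gives $u((1-t)\bx+t\by)\ge(1-t)u(\bx)+tu(\by)>u(\bx)$.
\done

\subsection{Proofs of Lemma~\ref{lem:frame}, Proposition~\ref{prop:corners} and Lemma~\ref{lem:plane}}

\noindent\textbf{Proof of Lemma~\ref{lem:frame}.}
Write $K=\prod_s[\underline y_s,\overline y_s]$. Suppose that $\by$ is admissible and $y_s>\overline y_s$ for some $s\in\cS_1$, and take $t\in\cS_2$. The two rounds with $\tau_s=+1$ force $y_t\ge\overline y_t$ and $y_t\le\underline y_t$, which is impossible. The other ways of leaving $K$ are symmetric. Conversely, if $\by\in K$, then $\tau_s(\kappa_s(\tau)-y_s)\ge0$ for all $s$ and $\tau$. So $\by$ is admissible, and the round indexed by $\tau$ has type $\tau$ unless its answer is $\by$. For two rounds of the frame, the first sum in \eqref{eq:affine} vanishes and the second is nonnegative.
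\done

\noindent\textbf{Proof of Proposition~\ref{prop:corners}.}
In the first case any two types are equal or opposite. For equal types the last sum in \eqref{eq:overshoot} vanishes. For opposite types $w^{rl}=c^r(\bq^r)>0$, so there is no arc of either kind. Arcs and oriented arcs therefore coincide, as does their strictness.

In the second case $\Gamma$ contains two corners that agree on a nonempty set $\cS_1$ and differ on its nonempty complement $\cS_2$. After rescaling and reflecting the axes, $X=[0,10]^S$ and one of these corners is the origin. Lift each round of Example~\ref{ex:gap} by giving every question in $\cS_i$ the answer $q^r_i$ and the signed price $a^r_i/|\cS_i|$, for $i=1,2$. Each budget meets the interior of $X$, and is anchored at one of the two corners after a change of sign if needed. By Lemma~\ref{lem:frame} the admissible set is $[4,6]^S$. The numbers $\bb^r\cdot(\bq^l-\bq^r)$ are those of the example. So are $w^{12},w^{23},w^{34},w^{41}$, with $y_i$ replaced by the average of $\by$ over $\cS_i$. Hence $\cP(D)=[4,6]^S$ and $\cY(D)=\emptyset$.
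\done

\noindent\textbf{Proof of Lemma~\ref{lem:plane}.}
No arc joins opposite types. An arc $r\to l$ that changes type therefore keeps exactly one sign $\tau^r_s=\tau^l_s$, and we say that it \emph{crosses the half-axis} $(s,\tau^r_s)$. Write $d(l)=|q^l_s-y_s|$. Then $c^r(\bq^l)=p^r_sd(l)$, while $c^r(\bq^{l'})\ge p^r_sd(l')$ for every round $l'$ with $\tau^{l'}_s=\tau^r_s$. If such a round has $d(l')\ge d(l)$, then $r\to l'$ is an arc. This arc is strict if $r\to l$ is strict or if $d(l')>d(l)$.

Suppose that a shortest violation crosses some half-axis twice. Write it as $r\to l\rightsquigarrow r'\to l'\rightsquigarrow r$, where the two displayed arcs are the crossings and $d(l)\le d(l')$. If $d(l)<d(l')$, then $r\to l'\rightsquigarrow r$ is a shorter violation. If $d(l)=d(l')$, then $r\to l'\rightsquigarrow r$ and $r'\to l\rightsquigarrow r'$ are both shorter closed walks, and one of them contains a strict arc. So each half-axis is crossed at most once. The four types form a $4$-cycle whose edges are the half-axes. A closed walk on a $4$-cycle that repeats no edge is trivial or goes once around.
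\done

\subsection{Datasets with a prescribed peak set}

All our lower bounds come from one construction. Fix a positive integer $H$ and let $K=[0,H]^S$. We arrange \emph{layers} in a cycle and give each layer $k$ a \emph{toll} $\ell_k(\by)$, which lies in $[0,H]$ for $\by\in K$.
\begin{itemize}
\item If $S=2$, the layers are $0,1,2,3$, with tolls $y_1,\ y_2,\ H-y_1,\ H-y_2$.
\item If $S\ge3$, the layers are the pairs $(s,j)$ with $s\in\cS$ and $j\in\{0,1,2,3\}$, in lexicographic order. The toll of $(s,j)$ is $y_s$ for even $j$ and $H-y_s$ for odd $j$.
\end{itemize}
We write $k+1$ for the layer that follows $k$ in the cycle. A \emph{network} is a finite set $V$ of nodes. Each node $v$ has a layer $k(v)$, an integer \emph{entry level} $\alpha_v$ and an integer \emph{exit level} $\beta_v$. A \emph{tour at} $\by$ is a cyclic sequence of nodes in which each node $v$ is followed by a node $v'$ of the next layer with
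\begin{equation}\label{eq:step}
\beta_v+\ell_{k(v)}(\by)\le\alpha_{v'} .
\end{equation}
The tour is \emph{strict} if at least one of these inequalities is strict.

\begin{lemma}[Realization]\label{lem:network}
Given a network with all levels in $[-G,G]$, where $G$ is a positive integer, one can construct a regular dataset $D$ with $|V|+4$ rounds such that, up to a translation of the answer space,
\[
\cY(D)=\{\by\in K:\text{ there is no strict tour at }\by\}.
\]
If $S=2$, only tours of four steps need be considered. If no tour exists when every toll is replaced by $H$, then $\cP(D)=K$. Each round is computed with $O(S)$ operations. Its entries have bounded denominators and size $O(G+H)$, and for $S\ge3$ its prices lie in $\{1,7,16,24,28\}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the layers.} We give each layer $k$ a sign vector $\tau^k$, an integer price vector $\bp^k$ with entries in $[1,28]$, and a direction $\bz^k\ge\mathbf 0$.

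For $S=2$ the sign vectors are $(-,-),(+,-),(+,+),(-,+)$. Even layers have $\bp^k=(1,2)$ and $\bz^k=(2,1)/4$. Odd layers have $\bp^k=(2,1)$ and $\bz^k=(1,2)/4$.

For $S\ge3$, read question indices modulo $S$. Layer $(s,j)$ has all signs negative, except that the sign of question $s$ is positive when $j$ is odd. Outside the questions $s+1$ and $s+2$, its prices are $1$ and its direction is $0$. On those two questions they are as follows:
\[
\begin{array}{ccccc}
\toprule
j&0&1&2&3\\
\midrule
(p_{s+1},p_{s+2})&(28,7)&(24,16)&(16,24)&(7,28)\\
280\,(z_{s+1},z_{s+2})&(10,0)&(9,4)&(7,7)&(4,9)\\
\bottomrule
\end{array}
\]
The next layer, $(s+1,0)$, continues the last row with $(0,10)$.

In both cases $\tau^k$ and $\tau^{k+1}$ differ in a single coordinate $f(k)$. There $p^k_{f(k)}=1$, and $|\kappa_{f(k)}(\tau^k)-y_{f(k)}|=\ell_k(\by)$ for $\by\in K$. Let $\pi^{kk'}$ be the vector $\bp^k$ with zeros in the coordinates where $\tau^k$ and $\tau^{k'}$ differ. We claim that
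\begin{equation}\label{eq:skeleton}
\bp^k\cdot\bz^k=\pi^{k,k+1}\cdot\bz^{k+1}=1,\qquad \pi^{kk'}\cdot\bz^{k'}\le0.95\quad\text{for }k'\notin\{k,k+1\}.
\end{equation}
For $S=2$ the equalities are immediate, and the other values are $0$ and $1/4$. For $S\ge3$, evaluate the price pairs at the five points $(10,0),(9,4),(7,7),(4,9),(0,10)$. The pair $(28,7)$ gives $280,280,245,175,70$, the pair $(24,16)$ gives $240,280,280,240,160$, and the other two pairs are symmetric. For each remaining layer, $280\,\bz^{k'}$ has at most one nonzero entry among the questions $s+1$ and $s+2$, because $S\ge3$. That entry is at most $9$, and all the entries sum to at most $14$. So $280\,\bp^k\cdot\bz^{k'}\le28\cdot9+14=0.95\cdot280$, which proves \eqref{eq:skeleton}.

The integer vector $\delta^k=\pi^{k-1,k}-\bp^k$ is negative in coordinate $f(k-1)$. It also has a positive entry. This is in coordinate $f(k)$ if $S=2$, in coordinate $s$ if $k=(s,0)$, and in coordinate $s+1$ if $k=(s,j)$ with $j\ge1$.

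\smallskip
\emph{Step 2: the rounds.} Let $T=1200\,G$. For a node $v$ in layer $k$, choose a coordinate $t$ with $\delta^k_t\ne0$ and $\theta=(\alpha_v-\beta_v)/\delta^k_t\ge0$. Then $\theta\le2G$. With $\be_t$ the unit vector, put
\[
\bd^v=\theta\,\be_t+(T+\beta_v-\theta p^k_t)\,\bz^k .
\]
The coefficient of $\bz^k$ lies in $[T-57G,\,T+G]$, so $\bd^v$ is nonnegative and nonzero. By \eqref{eq:skeleton},
\begin{equation}\label{eq:levels}
\begin{gathered}
\bp^k\cdot\bd^v=T+\beta_v,\qquad \pi^{k-1,k}\cdot\bd^v=T+\alpha_v,\\
\pi^{k'k}\cdot\bd^v\le56G+0.95\,(T+G)<T-G\quad\text{for }k'\notin\{k-1,k\}.
\end{gathered}
\end{equation}
The round of $v$ has $q^v_s=\kappa_s(\tau^k)+\tau^k_sd^v_s$ and $a^v_s=\tau^k_sp^k_s$. Add a frame of $K$ with unit prices. Let $X$ be a cube with integer vertices and side $O(G+H)$ that contains all the answers in its interior. The dataset is regular, and its entries are as stated.

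\smallskip
\emph{Step 3: the arcs.} By Lemma~\ref{lem:frame}, no point outside $K$ is admissible. Every $\by\in K$ is admissible, and there the round of $v$ has type $\tau^{k(v)}$. For nodes $v,v'$ in layers $k,k'$, formula \eqref{eq:affine} reads
\[
w^{vv'}(\by)=\bp^k\cdot\bd^v-\pi^{kk'}\cdot\bd^{v'}+\sum_{s:\,\tau^k_s\ne\tau^{k'}_s}p^k_s\,|\kappa_s(\tau^k)-y_s| .
\]
By \eqref{eq:levels}, this equals $\beta_v-\beta_{v'}$ if $k'=k$, equals $\beta_v+\ell_k(\by)-\alpha_{v'}$ if $k'=k+1$, and is positive otherwise. The same formula with $\bd^{v'}=\mathbf 0$ shows that no arc leads from a node to the frame. By Lemma~\ref{lem:frame}, no violation involves the frame.

A strict tour is thus a violation. Conversely, consider a violation. Within a layer, the exit level weakly increases along arcs and strictly increases along strict arcs. So the violation does not stay in one layer. Replace each maximal run of nodes of one layer by the first node of the run. This preserves \eqref{eq:step}, and it makes the outgoing step strict if the run contained a strict arc. The result is a strict tour. If $S=2$ the layers are the types, and a shortest violation gives a tour of four steps by Lemma~\ref{lem:plane}.

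Finally, oriented arcs are arcs, and for $k'=k+1$ we have
\[
\bb^v\cdot(\bq^{v'}-\bq^v)=\beta_v+H-\alpha_{v'}+d^{v'}_{f(k)}\ge\beta_v+H-\alpha_{v'} .
\]
The same shortening therefore turns a violation made of oriented arcs into a tour with all tolls equal to $H$.
\end{proof}

We will combine several networks by \emph{stacking} them. This means adding a constant to all the levels of each network, so that the ranges of levels become disjoint. Since tolls are nonnegative, a step \eqref{eq:step} never leads from a higher range to a lower one. A tour of the stack is therefore a tour of one of its members.

\subsection{Proof of Theorem~\ref{thm:time}(b) and (c)}\label{app:lower}

Take a CNF formula with $n\ge1$ variables and $m$ clauses. As in the split-and-list reduction of \citet{williams}, divide the variables into $e(S)$ groups of size $\lceil n/e(S)\rceil$, adding unused variables if needed. Let $N=2^{\lceil n/e(S)\rceil}$ and $H=N^2$. Identify the assignments to a group with $I=\{0,\dots,N-1\}$ through binary expansion. For a clause $h$ and a group $g$, let $\Phi^h_g\subseteq I$ be the set of assignments to $g$ that make no literal of $h$ true. A full assignment falsifies $h$ if and only if its restriction to every group $g$ lies in $\Phi^h_g$.

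\paragraph{Three or more questions.}
Label the $2S$ groups $(s,1)$ and $(s,2)$, for $s\in\cS$. The network of clause $h$ has the following nodes for each $s$:
\[
\begin{array}{clll}
\toprule
\text{layer}&\text{nodes}&\text{entry level}&\text{exit level}\\
\midrule
(s,0)&\text{one node}&2H+N+1&0\\
(s,1)&i\in\Phi^h_{(s,1)}&N(i+1)&N(i+1)\\
(s,2)&j\in\Phi^h_{(s,2)}&H+N-j&H+N-j\\
(s,3)&i'\in I&H+N(i'+1)+1&H+N(i'+1)+1\\
\bottomrule
\end{array}
\]
Stack these $m$ networks and apply Lemma~\ref{lem:network}. The four steps from layer $(s,0)$ through the nodes $i,j,i'$ to layer $(s+1,0)$ require, in order,
\begin{equation}\label{eq:four}
y_s\le N(i+1),\qquad y_s\ge Ni+j,\qquad y_s\le Ni'+j+1,\qquad y_s\ge Ni' .
\end{equation}
To the assignment $(i_s,j_s)_{s\in\cS}$ attach the cube $\prod_s[Ni_s+j_s,\,Ni_s+j_s+1]$. These cubes cover $K$.

\emph{If the assignment falsifies a clause, its cube misses $\cY(D)$.} In the network of that clause, take $i=i'=i_s$ and $j=j_s$ for each $s$. All of \eqref{eq:four} holds on the cube, and one of the two middle inequalities is strict.

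\emph{If the assignment satisfies the formula, the center of its cube lies in $\cY(D)$.} At $y_s=Ni_s+j_s+\frac12$, the first two inequalities force $i=i_s$ and the last two force $i'=i_s$. The middle two then force $j=j_s$. A tour passes through every layer, so a tour in the network of $h$ would show that the assignment falsifies $h$.

Hence $\cY(D)\ne\emptyset$ if and only if the formula is satisfiable. With all tolls equal to $H$, the four steps would require $4H\le2H+N+1$, which is false because $N\ge2$. So $\cP(D)=K$ for every formula.

\paragraph{Two questions.}
There are now three groups. We stack one network for each clause $h$ and one auxiliary network. In each of them the nodes of layer $k$ are indexed by the integers $i_k$ with $|i_k|\le3N$, subject to the restrictions shown:
\[
\begin{array}{lclll}
\toprule
&\text{layer}&\text{restriction}&\text{entry level}&\text{exit level}\\
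\midrule
\text{clause }h&0&i_0\in\Phi^h_1&(N-1)i_0&(N-1)i_0-1\\
&1&i_1\bmod N\in\Phi^h_2&Ni_1&Ni_1\\
&2&\text{none}&Ni_2+N&Ni_2-H\\
&3&i_3\bmod N\in\Phi^h_3&Ni_3&Ni_3-H\\
\midrule
\text{auxiliary}&0&\text{none}&Ni_0&Ni_0-N\\
&1&\text{none}&Ni_1&Ni_1\\
&2&i_2\in I&(N+1)i_2&(N+1)i_2-H\\
&3&\text{none}&Ni_3&Ni_3-H\\
\bottomrule
\end{array}
\]
Take four nodes $i_0,i_1,i_2,i_3$ of one network. Put $\xi=i_1-i_0$, $\eta=i_3-i_0$ and $\Delta=i_1+i_3-i_0-i_2$. By \eqref{eq:step}, they form a tour exactly when $\by-N(\xi,\eta)$ lies in
\begin{align*}
&[-N\Delta,\ i_0+1]\times[i_0,\ N-N\Delta]&&\text{for a clause network},\\
&[i_2-N\Delta,\ N]\times[0,\ i_2-N\Delta]&&\text{for the auxiliary network}.
\end{align*}
If $\Delta\ne0$, the rectangle is empty or has a side of length zero, and so it contains no point whose coordinates are both non-integers. If $\Delta=0$, the rectangles are
\begin{equation}\label{eq:rectangles}
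[0,i_0+1]\times[i_0,N]\qquad\text{and}\qquad[i_2,N]\times[0,i_2].
\end{equation}
They have positive width, so the tour is strict at each of their points.

To $(\xi,\eta,i)\in I^3$ attach the assignment $(i,\,i+\xi,\,i+\eta)\bmod N$. This is a bijection. Fix $\xi,\eta\in I$. The first rectangle in \eqref{eq:rectangles} occurs with $i_0=i$ exactly when this assignment falsifies some clause. The second occurs for every $i_2\in I$.

If the formula is unsatisfiable, all these rectangles occur. They cover $[0,N]^2$, because the unit square $[i,i+1]\times[j,j+1]$ lies in the first with $i_0=i$ if $j\ge i$, and in the second with $i_2=i$ if $j<i$. This holds for all $\xi,\eta\in I$, so $\cY(D)=\emptyset$. If the assignment of $(\xi,\eta,i)$ satisfies the formula, consider $\by=N(\xi,\eta)+(i+\frac12,i+\frac12)$. A four-step tour at $\by$ must have $\Delta=0$ and the same $\xi$ and $\eta$. The only rectangle in \eqref{eq:rectangles} that contains $(i+\frac12,i+\frac12)$ is the first with $i_0=i$, and it does not occur. So $\by\in\cY(D)$.

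\paragraph{Conclusion.}
In both cases $R=O(mSN)$ and $L=O(\log(mN))$. For fixed $S$ the dataset is built in time $N(n+m)^{O(1)}$, and $N\le2\cdot2^{n/e(S)}$. This proves (b).

For (c), take $S=\max\{3,\lceil n/2\rceil\}$. Then $N=2$, the reduction takes polynomial time, and all numerators and denominators are $O(m)$. It remains to show membership in NP. Consider the affine functions $y_s$, $M_s-y_s$ and $y_s-q^r_s$, together with the right side of \eqref{eq:affine} for all $r,l$ and all four choices $\tau^r=\pm\sign\ba^r$, $\tau^l=\pm\sign\ba^l$. By Theorem~\ref{thm:main}, their signs determine whether $\by\in\cY(D)$. A feasible system of linear equations and strict inequalities has a rational solution of polynomial length. So a nonempty $\cY(D)$ contains a point of polynomial length, at which truncated GARP can be checked in polynomial time.
\done

\subsection{Proof of Theorem~\ref{thm:size}}

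The affine functions just listed define $O(R^2)$ hyperplanes in $\mathbb{R}^S$. Their arrangement has $O(R^{2S})$ relatively open faces, and $\cY(D)$ is a union of faces. This gives the upper bounds.

For the lower bound, let $N\ge2$ be a power of two and $H=N^2$. We build a dataset with $O(N)$ rounds and two properties. First, $\cY(D)$ misses every slab $t\le y_s\le t+1$ with $t$ even and $0\le t<H$. Second, it contains every point $(t_s+\frac12)_s$ of $K$ with all $t_s$ odd. These $(H/2)^S$ points then lie in different components. Repeating a round extends the bound to every large $R$.

For $S\ge3$, apply the construction of Appendix~\ref{app:lower} to the formula whose $S$ one-literal clauses say that $j_s$ is odd for each $s$. Both properties were proved there.

For $S=2$, use the following network, in which $i,i'$ range over $I$ and $j,j'$ over the even elements of $I$:
\[
\begin{array}{lcccc}
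\toprule
\text{layer}&0&1&2&3\\
\midrule
\text{node}&j&i&i'&j'\\
\text{entry level}&H-2Hj&Ni&H+2Hi'&-j'\\
\text{exit level}&-j-1&2Hi&Ni'-H&-2Hj'\\
\bottomrule
\end{array}
\]
For any tolls in $[0,H]$, the second and fourth steps are equivalent to $i\le i'$ and $j\le j'$. The first and third steps say that $Ni'+j'\le y_1\le Ni+j+1$. So a strict four-step tour exists exactly when $y_1\in[t,t+1]$ for an even $t$ with $0\le t<H$. Moving every node to the next layer gives a network with the same property for $y_2$. Stack the two networks and apply Lemma~\ref{lem:network}.
\done

\section*{Appendix B: Computing the Single-Peaked Test}
\setcounter{section}{2}
\setcounter{subsection}{0}

This appendix proves Theorem~\ref{thm:time}(a). We count arithmetic operations. Each costs time polynomial in $L$ and $\log R$, and the powers of $\log R$ are absorbed in $R^\varepsilon$.

\subsection{Three or more questions}

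We use the cutting theorem \citep{matousek,chazelle}. Fix $S$ and $\rho\ge2$. Given $n$ hyperplanes in $\mathbb{R}^S$, counted with multiplicity, one can compute in $O(n)$ operations a cover of $\mathbb{R}^S$ by at most $C_S\rho^S$ closed, possibly unbounded, simplices, such that the interior of each meets at most $n/\rho$ of the hyperplanes. The constant $C_S$ does not depend on $\rho$. For fixed $\rho$, each simplex is built from a bounded number of the given hyperplanes. We combine cuttings with the idea of contracting the unchanging part of a graph, which comes from offline dynamic graph algorithms \citep{eppstein}.

For each $\by$ define a digraph on $\cR$. Put a strict loop at $r$ if admissibility fails in round $r$. For distinct rounds $r,l\in\cR(\by)$ in which it holds, let the arc $(r,l)$ be absent, weak or strict according to the sign of $w^{rl}(\by)$. All other arcs are absent. By Theorem~\ref{thm:main}, a point $\by\in X$ lies in $\cY(D)$ if and only if this digraph has no violation. The status of $(r,l)$ is determined by the signs of at most $\nu=2S+4$ affine functions: $y_s-q^r_s$, $y_s-q^l_s$, and the four versions of \eqref{eq:affine}.

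A \emph{subproblem of size $n$} consists of a region and a digraph on at most $2n$ vertices. The digraph has at most $n$ \emph{pending} arcs, whose status depends on $\by$ as above, and some \emph{settled} arcs, whose status is fixed. The question is whether the region contains a point with no violation. We start with the region $X$ and all $n=R^2$ arcs pending.

To solve a subproblem, apply the cutting theorem with parameter $\nu\rho$ to the at most $\nu n$ hyperplanes of the pending arcs, ignoring constant functions. The relative interiors of the faces of the simplices form at most $C\rho^S$ \emph{cells} that cover $\mathbb{R}^S$, where $C\ge2$ depends only on $S$. An affine function whose sign is not constant on a cell takes both positive and negative values there, so it vanishes somewhere in the interior of the simplex. On each cell, therefore, all but at most $n/\rho$ pending arcs have a constant status, and we settle them.

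Discard the cell if the settled arcs contain a violation. Otherwise keep only the endpoints of the arcs that are still pending. Join two of them by a settled arc if a walk of settled arcs leads from the first to the second, and make that arc strict if some such walk contains a strict arc. This takes $O(n^3)$ operations. It preserves the existence of a violation at every point of the cell, since any violation now splits into pending arcs and settled walks between their endpoints. Intersecting the region with the cell gives a subproblem of size $n/\rho$.

When no arc is pending, accept if the region is nonempty. This is a system of $O(\log R)$ linear constraints in $S$ variables. Every cutting is computed from original hyperplanes alone, so the length of the numbers does not grow during the recursion.

At depth $d$ there are at most $(C\rho^S)^d$ subproblems, each of size $R^2/\rho^d$. The depth is at most $\log_\rho R^2+1$. Since $S\ge3$, the total number of operations is, up to powers of $\log R$,
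\[
\sum_d\,(C\rho^S)^d\;O\bigl((R^2/\rho^d)^3\bigr)=O\bigl(R^{2S+2\log_\rho C}\bigr).
\]
Taking $\rho$ large enough proves the claim.
\done

\subsection{Two questions}

Let $Q$ be the set of observed answers. Each point of $Q$ can be tested in $O(R^2)$ operations, by looking for a strict arc inside a strongly connected component. A \emph{rectangle} here is a product of two intervals, each of which may or may not include its endpoints. We show that, outside $Q$, the set $X\setminus\cY(D)$ coincides with a union of $O(R^3)$ rectangles. The inadmissible points account for at most two rectangles per round.

\paragraph{Formal arcs.}
For each round $r$ create two vertices $v=(r,\tau)$, with types $\tau=\pm\sign\ba^r$. Call $v$ \emph{active} on the rectangle
\[
A_v=\{\by\in X:\tau_s(q^r_s-y_s)\ge0\text{ for }s=1,2\}.
\]
Between vertices whose types are not opposite, define \emph{formal} arcs and their strictness by the sign of \eqref{eq:affine}, whether or not the vertices are active.

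Let $\by\notin Q$ be admissible. Each round has exactly one active vertex, and the formal arcs between active vertices are the true arcs. Moreover, a formal arc from an active vertex $(r,\tau)$ to a vertex $(l,\tau')$ gives
\[
\sum_{s:\,\tau_s=\tau'_s}p^r_s\tau'_s(q^l_s-y_s)\ \ge\ \sum_sp^r_s\tau_s(q^r_s-y_s)\ >\ 0 .
\]
So $(l,-\tau')$ is not active, and $(l,\tau')$ is. A formal walk that starts at an active vertex is therefore a true walk. By Lemma~\ref{lem:plane}, only two kinds of violation need be considered.

\paragraph{Violations within one type.}
Formal arcs within a type do not depend on $\by$. In $O(R^3)$ operations we find which pairs of vertices are joined by a walk within their type, and which by such a walk containing a strict arc. For each vertex $v$ on a formal violation within its type, we record the rectangle $A_v$.

\paragraph{Violations around the peak.}
Let $v$ and $v'$ have types that differ only in coordinate $s$. Let $E(v,v')$ be the set of $\by\in\mathbb{R}^2$ at which some formal walk from $v$ to $v'$ changes type exactly once. Define $E^*(v,v')$ in the same way, using walks that contain a strict arc. By \eqref{eq:affine}, each formal arc from the first type to the second is present on a closed half-plane bounded by a line $y_s=\text{constant}$, and is strict on its interior. All these half-planes are nested. Hence $E(v,v')$ and $E^*(v,v')$ are such half-planes, open or closed. We find them all in $O(R^3)$ operations by taking the largest half-plane, first over the tail of the type-changing arc and then over its head.

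Now let $v$ and $v''$ have opposite types, and let $\sigma$ be one of the two other types. With $v'$ ranging over the vertices of type $\sigma$, put
\begin{align*}
F_\sigma(v,v'')&=\bigcup_{v'}\bigl(E(v,v')\cap E(v',v'')\bigr),\\
F^*_\sigma(v,v'')&=\bigcup_{v'}\Bigl[\bigl(E^*(v,v')\cap E(v',v'')\bigr)\cup\bigl(E(v,v')\cap E^*(v',v'')\bigr)\Bigr].
\end{align*}
Each of these sets is a union of $O(R)$ quadrants that open in the same direction. A violation that goes once around the peak splits into two halves at vertices of opposite types, and one half contains a strict arc. So at an admissible $\by\notin Q$, such a violation exists if and only if $\by$ lies in one of the $O(R^2)$ sets
\[
A_v\cap F^*_\sigma(v,v'')\cap F_{-\sigma}(v'',v).
\]
Fix one of these sets, and cut the plane along the $O(R)$ vertical lines that bound $A_v$ and the quadrants. On each line and each open strip, each of the three factors restricts $y_2$ to a fixed interval. Sorting the lines and scanning them expresses the set as a union of $O(R)$ rectangles in $O(R\log R)$ operations.

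\paragraph{The covering test.}
We have found $O(R^3)$ rectangles, and $\cY(D)\setminus Q$ is empty if and only if they cover $X$ together with the points of $Q$. On each axis, replace every endpoint and every gap between consecutive endpoints by an interval of length one. The covering question then becomes a question about area. The area of a union of $n$ axis-parallel rectangles can be computed in $O(n\log n)$ operations by Bentley's sweep \citep[Chapter~8]{ps}. The whole test therefore takes $O(R^3\log R)$ operations.
\done

\end{document}
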